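\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Minimal Intersection Numbers for the Real and Quaternionic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

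\maketitle

\begin{abstract}
We show that the real and quaternionic Grassmannians of $k$-planes in
$n$-space, as Lagrangian submanifolds of complex Grassmannians, have
Hamiltonian images which meet them in exactly $n$ points. This number is the
least possible, except perhaps in the real case with $n$ a power of two and
$k$ even. The proof combines the Lagrangian quantum cohomology with a theorem
for merging intersection points of equal action and index.
\end{abstract}

\section{Introduction}

A Lagrangian submanifold often meets its Hamiltonian deformations in more
points than intersection theory requires. A small deformation is the graph of
the differential of a function, and the intersection points are the critical
points of this function. Morse theory bounds their number from below by the
sum of the Betti numbers when they are nondegenerate, and
Lusternik--Schnirelmann theory bounds it in terms of the cup-length in
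general. One would like to know which of these bounds survive for large
deformations.

The fixed locus of an anti-symplectic involution is called a real Lagrangian.
For such a submanifold the Morse bound, with coefficients in $\bF_2$, does
survive. This was proved by Oh \cite{Oh} for real forms of irreducible
Hermitian symmetric spaces, and by Bai, Shelukhin, Wang and Xu \cite{BSWX} in
general. The corresponding statement without transversality is known as the
degenerate Arnold--Givental conjecture
(see \cite[Section 11.3]{MS} and \cite{Gong1}):

\begin{conjecture} \label{conj:AG}
A connected real Lagrangian $L$ in a closed symplectic manifold satisfies
$\Int(L) \geq \cl(L) + 1$.
\end{conjecture}

The two sides have the following meaning:

\begin{definition}
\begin{enumerate}
\item The minimal intersection number $\Int(L)$ is the least cardinality of
 $L \cap \varphi(L)$, where $\varphi$ runs over all smooth Hamiltonian
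 diffeomorphisms.
\item The cup-length $\cl(L)$ is the largest number of classes of positive
 degree in $H^*(L;\bF_2)$ whose product is nonzero.
\end{enumerate}
\end{definition}

The inequality holds for weakly exact Lagrangians by Floer \cite{Floer1} and
Hofer \cite{Hofer}, for real projective spaces by Givental \cite{Givental} and
Chang and Jiang \cite{CJ}, and for quaternionic projective spaces by Gong
\cite{Gong1}. It has recently turned out to be false in general. Hamiltonian
diffeomorphisms with too few fixed points were found on $S^2 \times S^2$ by
Jiao \cite{Jiao} and on the quadric threefold in \cite{OpenAI}, and further
examples are given in \cite{BK} and \cite{OneTwo}. Gong \cite{Gong2} showed
that the Clifford tori in $S^2 \times S^2$ and $\bC\bP^2$ can meet their
Hamiltonian images in only two points.

This leaves the problem of finding the true value of $\Int(L)$. We study it
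for the real Lagrangians
$$
 \Gr_\bR(k,n) \subset \Gr_\bC(k,n), \qquad
 \Gr_\bH(k,n) \subset \Gr_\bC(2k,2n), \qquad 0<k<n.
$$
We are not aware of any earlier determination of $\Int(L)$ for these, apart
from the projective spaces. Our answer is as follows:

\begin{theorem} \label{th:main}
One has $\Int(\Gr_\bH(k,n)) = n$ for all $k$ and $n$. One also has
$\Int(\Gr_\bR(k,n)) = n$, unless $n$ is a power of two and $k$ is even, in
which case
$$
 \frac{n}{\gcd(k,4)} \leq \Int(\Gr_\bR(k,n)) \leq n.
$$
\end{theorem}

\begin{corollary} \label{cor:main}
Conjecture \ref{conj:AG} fails for both $\Gr_\bR(k,n)$ and $\Gr_\bH(k,n)$
whenever $2 \leq k \leq n-2$ and $n \geq 5$.
\end{corollary}

For comparison, a transverse Hamiltonian image has at least $\binom{n}{k}$
intersection points, and a function on $\Gr_\bH(k,n)$ has at least $k(n-k)+1$
critical points. We do not determine the exact value in the last case of
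Theorem \ref{th:main}.

The two inequalities in the theorem are proved separately. For the lower
bound, we describe the quantum cohomology of $L$ in terms of $k$-element
collections of $n$-th roots of $\pm 1$ and find a class of low degree which is
not nilpotent. The passage from such a class to a count of intersection points
follows Floer \cite{Floer2}, Schwarz \cite{Schwarz} and Gong \cite{Gong1}.

For the upper bound, we start from the rotation which places the $n$
intersection points for the projective space at equally spaced actions. On the
Grassmannian it gives $\binom{n}{k}$ intersection points, whose actions and
indices are obtained by adding those for the projective space. They fall into
only $n$ classes, and Theorem \ref{th:merge} replaces each class by a single
point. Merging of critical points on a common level goes back to Takens
\cite{Takens}. It was brought into the present subject by Jiao \cite{Jiao},
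who also uses a rescaling to transplant a planar model. A procedure for fixed
points based on trees and spanning discs appears in \cite{OneTwo}. According
to \cite{Jiao} and \cite{BK}, Abouzaid and Shelukhin have independently
considered the Lagrangian question and a strategy of merging along twisted
isotropic spheres. We prove the statement that we need in full.

\section{Lower bound from the quantum cohomology} \label{sec:lower}

We first set up a notation which covers both families. Put $\delta=1$ in the
real case and $\delta=2$ in the quaternionic case, and let $d = \delta^2$. Let
$E = E_1 \oplus \cdots \oplus E_n$ with $E_j = \bC^\delta$, and let $\sigma$
be the anti-unitary map which acts on each $E_j$ by $z \mapsto \bar z$ or by
$(z_1,z_2) \mapsto (-\bar z_2, \bar z_1)$ respectively. Then
$$
 M = \{ V \subset E \mid \dim_\bC V = \delta k \}, \qquad
 L = \{ V \in M \mid \sigma V = V \},
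$$
and $L$ has dimension $m = dk(n-k)$. We scale the invariant K\"ahler form
$\omega$ so that a line in $M$ has area $2/\delta$. The Chern number of a line
is $\delta n$. The double of a disc with boundary on $L$ is a sphere of twice
the area, whose Chern number is the Maslov index of the disc. Hence
\begin{equation} \label{eq:monotone}
 \text{Maslov index} = N \cdot \text{area}, \qquad N = dn.
\end{equation}
The area of a disc is an integer. This follows from doubling if $\delta=1$,
and from $\pi_1(L)=1$ if $\delta=2$. We will see a disc of area one in Section
\ref{sec:rotation}. So $L$ is monotone with minimal Maslov number $N$.

Let $K$ be $\bF_2$ or $\bQ$. In the latter case we assume that $L$ is oriented
and relatively spin. The pearl complex defines a graded unital $K[t]$-algebra
$Q^+(L)$ with $\deg t = N$, and the quantum cohomology of $L$ is
$QH(L) = Q^+(L)[t^{-1}]$. We use the following facts. The first two are taken
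from \cite{BC1}, with orientations as in \cite{BC2} and \cite{Zapolsky}, the
third from \cite{HL}, and the last from \cite{LZ}.

\begin{theorem}[Biran--Cornea, Hu--Lalonde, Leclercq--Zapolsky]
\label{th:facts}
\mbox{}
\begin{enumerate}
\item Suppose that $K=\bF_2$ and $H^*(L;K)$ is generated in degrees less than
 $N-1$, or that $K = \bQ$ and $H^*(L;K)$ vanishes in odd degrees. Then
 $Q^+(L)$ is free over $K[t]$, and $Q^+(L)/(t) = H^*(L;K)$ as rings.
\item There is a graded ring homomorphism from the small quantum cohomology of
 $M$ to $Q^+(L)$, which sends the quantum parameter $q$ to $\pm t^{2/\delta}$
 and reduces modulo $t$ to the restriction map.
\item Let $K = \bF_2$, and let $(\psi_\tau)_{0 \leq \tau \leq 1}$ be a
 Hamiltonian isotopy starting at the identity, which fixes a point $p \in L$
 and satisfies $\psi_1(L)=L$. If the loop $d\psi_\tau(T_pL)$ has Maslov index
 $\mu$, then $QH(L)$ has an invertible homogeneous element of degree
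 $\pm\mu$ modulo $N$.
\item A nonzero class $b \in QH(L)$ and a Hamiltonian $H$ have a spectral
 invariant $\ell(b,H)$. It is the action of a capped chord of $H$ from $L$ to
 $L$, and $|\ell(b,H)-\ell(b,H')| \leq \max|H-H'|$. For nondegenerate $H$, it
 is the lowest level of the action filtration on the Floer complex at which
 $b$ is represented.
\end{enumerate}
\end{theorem}

In our convention, multiplication by $t$ changes the capping so that the
action drops by one and the degree rises by $N$. The inequality
(\ref{eq:strict}) in the next proof is due to Gong \cite{Gong1} for $K=\bF_2$.
We give an argument which also applies to $K=\bQ$.

\begin{lemma} \label{lem:LS}
If $a \in Q^+(L)$ is homogeneous with $0 < \deg a < N$ and is not nilpotent in
$QH(L)$, then $\Int(L) \geq N/\deg a$.
\end{lemma}

\begin{proof}
Suppose that $H$ has only finitely many chords, say $r$, and let
$P \subset L$ be the set of their initial points. We claim that
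\begin{equation} \label{eq:strict}
 \ell(a^{j+1},H) < \ell(a^j,H) \qquad (j \geq 0).
\end{equation}
Take a Morse function on $L$. The union $Z$ of the stable manifolds of its
critical points of positive index is closed and has measure zero, so we may
assume that $Z \cap P = \emptyset$. Since $0<\deg a<N$, the class $a$ is
represented by a combination of such critical points, with no powers of $t$.

Let $H'$ be nondegenerate and $C^\infty$-close to $H$. On the Floer complex of
$H'$, multiplication by $a$ counts Floer strips $v$ whose boundary point
$v(0,0)$ is joined to one of these critical points by a pearly trajectory. If
the trajectory contains a nonconstant disc, the action drops by at least one.
Otherwise $v(0,0) \in Z$. In this case the energy of $v$ is bounded below by
some $\epsilon \in (0,1)$, uniformly for $H'$ near $H$ and for almost complex
structures near a fixed one. Indeed, a sequence of such strips with energy
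tending to zero and $H' \to H$ cannot bubble, so a subsequence would converge
to a chord of $H$ starting on $Z$. Thus
$\ell(a^{j+1},H') \leq \ell(a^j,H') - \epsilon$, and (\ref{eq:strict}) follows
by letting $H' \to H$.

The actions of capped chords of $H$ form at most $r$ cosets of $\bZ$, so
(\ref{eq:strict}) gives $\ell(a^{rj},H) \leq \ell(1,H) - j$. On the other
hand, the sum of the action and $1/N$ times the degree of a capped chord of
$H'$ does not depend on the capping. Hence $\ell(b,H) + (\deg b)/N$ is bounded
as $b$ runs over the nonzero homogeneous classes. Taking $b = a^{rj}$ and
letting $j \to \infty$, we obtain $r \deg a \geq N$.
\end{proof}

It remains to find such classes. The nonvanishing of $QH(L)$ is known, see
\cite{AACS}, but we need the ring structure. We will twice use the following
remark.
\begin{enumerate}
\item[($*$)] If $z_1,\ldots,z_n$ are elements of a field which are not all
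 equal and $0<k<n$, then the sum of some $k$ of them is nonzero.
\end{enumerate}
Indeed, one can change a sum by exchanging two unequal elements.

The map $V \mapsto V^\perp$ interchanges $k$ and $n-k$ and only changes the
sign of $\omega$. In the real case we may therefore assume that
$2 \leq k \leq n/2$, the projective spaces being covered by \cite{Givental}.
Define polynomials $h_j$ in $w_1,\ldots,w_k$ by
$$
 \sum_{j \geq 0} h_j T^j = (1 + w_1 T + \cdots + w_k T^k)^{-1},
$$
so that
$H^*(\Gr_\bR(k,n);\bF_2) = \bF_2[w_1,\ldots,w_k]/(h_{n-k+1},\ldots,h_n)$. We
adapt the argument of Siebert and Tian \cite{ST} for the complex Grassmannian.

\begin{lemma} \label{lem:mod2}
Let $L = \Gr_\bR(k,n)$ with $2 \leq k \leq n/2$ and let $K = \bF_2$. Then
$$
 Q^+(L) = \bF_2[t,w_1,\ldots,w_k]/(h_{n-k+1},\ldots,h_{n-1},h_n - t).
$$
The class $w_1$ is not nilpotent in $QH(L)$ if $n$ is not a power of two or
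$k$ is odd. The class $w_2$ is not nilpotent if $n$ is a power of two and
$k \equiv 2 \pmod 4$.
\end{lemma}

\begin{proof}
Since $k<n-1$, Theorem \ref{th:facts} (1) applies, and reduction modulo $t$ is
bijective in degrees less than $n$. So the $w_i$ lift uniquely to $Q^+(L)$.
The lifts commute, because $i+j<n$ for $i \neq j$, and they generate $Q^+(L)$
over $\bF_2[t]$ by Nakayama's lemma. They satisfy $h_j=0$ for $n-k<j<n$ and
$h_n = ct$ for some $c \in \bF_2$. The ring defined by these relations is
generated by $\binom{n}{k}$ elements as an $\bF_2[t]$-module, and it surjects
onto $Q^+(L)$, which is free of this rank. Hence the two rings coincide.

If $c=0$, then $w_i \mapsto 0$ defines a graded homomorphism
$QH(L) \to \bF_2[t,t^{-1}]$, so the degree of any invertible homogeneous
element is divisible by $n$. Now apply Theorem \ref{th:facts} (3) to
$\psi_\tau = \diag(e^{\pi\ii\tau},1,\ldots,1)$ and a point $V \in L$
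orthogonal to $E_1$. The differential rotates $\Hom(V,E_1)$ through the angle
$\pi\tau$ and fixes the other directions, so $\mu=k$. This is not divisible by
$n$, and therefore $c=1$.

Let $1 + \epsilon_1 T + \cdots + \epsilon_k T^k$ be a divisor of degree $k$ of
$1+T^n$ over $\overline{\bF}_2$. Its inverse is a polynomial of degree $n-k$
divided by $1+T^n$. Hence $w_i \mapsto \epsilon_i$, $t \mapsto 1$ respects the
relations and defines a homomorphism $QH(L) \to \overline{\bF}_2$. If $n$ is
not a power of two, then $1+T^n$ has two distinct roots, and ($*$) gives a
divisor with $\epsilon_1 \neq 0$. If $n$ is a power of two, the divisor
$(1+T)^k$ has $\epsilon_1 = k$ and $\epsilon_2 = \binom{k}{2}$.
\end{proof}

\begin{lemma} \label{lem:rational}
Let $L = \Gr_\bH(k,n)$, or let $L=\Gr_\bR(k,n)$ with $k$ and $n$ divisible by
four. For $K = \bQ$, there is a class of degree four in $Q^+(L)$ which is not
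nilpotent in $QH(L)$.
\end{lemma}

\begin{proof}
The quaternionic Grassmannian is $3$-connected, hence spin. In the real case,
let $S$ be the tautological bundle. From
$TL \oplus (S \otimes S) \cong S^{\oplus n}$ we find $w_1(TL)=0$ and
$w_2(TL) = w_1(S)^2$. The latter is the reduction of $c_1(S \otimes \bC)$,
which comes from $M$, so $L$ is relatively spin.

Put $\kappa = \delta k$ and $\nu = \delta n$. In both cases $H^*(L;\bQ)$ is
concentrated in degrees divisible by four, has dimension
$\binom{\nu/2}{\kappa/2}$, and is generated by the restrictions of the Chern
classes $c_1,\ldots,c_\kappa$ of the tautological bundle of $M$. By Theorem
\ref{th:facts} (1), (2) and Nakayama's lemma, the algebra
$A = Q^+(L)/(t-1) \otimes \bC$ has the same dimension, and it is a quotient of
the quantum cohomology of $M$ at $q=1$ or $q=-1$. By \cite{ST}, the latter is
the algebra of functions on the set of the $\binom{\nu}{\kappa}$ divisors
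$1 + c_1 T + \cdots + c_\kappa T^\kappa$ of degree $\kappa$ of
$1 + \epsilon T^\nu$, for a sign $\epsilon$. So $A$ is the algebra of
functions on a subset with $\binom{\nu/2}{\kappa/2}$ elements.

Since $N$ is divisible by four, $Q^+(L)$ is concentrated in degrees divisible
by four, and the odd Chern classes map to zero. The subset thus consists of
polynomials in $T^2$, and by counting it contains all the divisors of this
form. By ($*$), one of them has $c_2 \neq 0$. So the image of $c_2$ is not
nilpotent.
\end{proof}

By Lemma \ref{lem:LS}, the classes of degree one and two in Lemma
\ref{lem:mod2} give the bounds $n$ and $n/2$. The class in Lemma
\ref{lem:rational} gives $n$ in the quaternionic case, and $n/4$ in the real
case, where $n \geq 8$. These are all the lower bounds in Theorem
\ref{th:main}.

\section{Intersection with a rotated Grassmannian} \label{sec:rotation}

Let $L_0$ and $L_1$ be transverse Lagrangian submanifolds. A \emph{bigon} from
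$p$ to $p'$ is a piecewise smooth map $u \colon [0,1]^2 \to M$ such that
$$
 u(s,0) \in L_0, \quad u(s,1) \in L_1, \quad u(0,\tau)=p, \quad u(1,\tau)=p'.
$$
Its area is $\int u^*\omega$. To define its index, choose symplectic
coordinates on the tangent space at an intersection point in which
$TL_0 = \bR^m$ and $TL_1 = \bigoplus_j e^{\ii\theta_j}\bR$ with
$0<\theta_j<\pi$. We call $\bigoplus_j e^{\ii\tau\theta_j}\bR$ the
\emph{short path} from $TL_0$ to $TL_1$. It is well defined up to homotopy.
Taking $TL_0$ and $TL_1$ on the horizontal sides of the square and the short
paths on the vertical sides, we obtain a loop of Lagrangian subspaces in
$u^*TM$. The \emph{index} of $u$ is the Maslov index of this loop, run
counterclockwise.

The area and the index are invariant under homotopies of bigons, add under
concatenation, and change sign under reversal. Attaching a disc with boundary
on $L_0$ adds its area and its Maslov index.

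\begin{definition}
Two points of $L_0 \cap L_1$ are \emph{equivalent} if they are joined by a
bigon of area zero and index zero.
\end{definition}

Now we return to the Grassmannian. Let $g_\tau$ be the unitary map which acts
on $E_j$ by $e^{\pi\ii j\tau/n}$, and put $g=g_1$. It acts on $M$ as a
Hamiltonian diffeomorphism. The following description of $L \cap gL$ is a
special case of a known one for real forms of Hermitian symmetric spaces, see
\cite{IST}.

Since $\sigma g^{-1} = g \sigma$, a point $V \in L$ lies on $gL$ if and only
if $g^2V = V$. The eigenspaces of $g^2$ are the $E_j$, and $E_j$ has no
$\sigma$-invariant subspaces other than $0$ and itself. Hence $L \cap gL$
consists of the points
$$
 V_I = \bigoplus_{i \in I} E_i, \qquad I \subset \{1,\ldots,n\}, \quad \#I=k.
$$
The tangent space of $M$ at $V_I$ is the sum of $\Hom(E_i,E_j) \cong \bC^d$
over $i \in I$ and $j \notin I$, and that of $L$ is the sum of real forms of
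these spaces. The map $g$ rotates $\Hom(E_i,E_j)$ through the angle
$\pi(j-i)/n$, which is nonzero and lies between $-\pi$ and $\pi$. So $L$ and
$gL$ are transverse. The number of pairs $(i,j)$ with negative angle is
$$
 \lambda(I) = \sum_{i \in I} i - \frac{k(k+1)}{2}.
$$

\begin{lemma} \label{lem:rotation}
If $\lambda(I) \equiv \lambda(J) \pmod n$, then $V_I$ and $V_J$ are equivalent
points of $L \cap gL$.
\end{lemma}

\begin{proof}
First suppose that $J$ is obtained from $I$ by replacing $i$ with
$i+1 \notin I$. Consider the rational curve
$$
 z \mapsto V_{I \setminus \{i\}} \oplus
 \{ (v, zv) \in E_i \oplus E_{i+1} \mid v \in \bC^\delta \},
 \qquad z \in \bC\bP^1 .
$$
It has degree $\delta$ and hence area two. Its real points lie on $L$, and
$g_\tau$ multiplies $z$ by $e^{\pi\ii\tau/n}$. In particular the area form is
invariant under rotations, and the upper half plane is a disc $D$ of area one
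with boundary on $L$.

Let $\gamma(s)$ run along the positive real axis from $0$ to $\infty$. Then
$u(s,\tau) = g_\tau\gamma(s)$ is a bigon from $V_I$ to $V_J$. It covers the
sector $0 \leq \arg z \leq \pi/n$, so its area is $1/n$. The subspaces
$dg_\tau(T_{\gamma(s)}L)$ are defined over the whole square, so their boundary
loop has Maslov index zero. To pass from this loop to the one defining the
index of $u$, we replace each negative angle $\theta$ on a vertical side by
$\theta+\pi$. Therefore $u$ has index $d\lambda(J) - d\lambda(I) = d$.

Every subset is reached from $\{1,\ldots,k\}$ by such steps. So any two points
$V_I$ and $V_J$ are joined by a bigon of area $e = (\lambda(J)-\lambda(I))/n$
and index $Ne$. If $e$ is an integer, we attach $-e$ copies of $D$, and both
numbers become zero by (\ref{eq:monotone}).
\end{proof}

The function $\lambda$ takes every value from $0$ to $k(n-k) \geq n-1$. Its
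residue modulo $n$ therefore divides $L \cap gL$ into exactly $n$ nonempty
sets of mutually equivalent points.

\section{A merging theorem} \label{sec:merge}

In this section $(M,\omega)$ is any symplectic manifold of dimension
$2m \geq 8$, and $L_0$, $L_1$ are transverse closed Lagrangian submanifolds.
We merge a set $\{p_1,\ldots,p_l\}$ of $l \geq 2$ mutually equivalent points by
comparing the pair $(L_0,L_1)$ with a model. Fix real numbers
$x_1<\cdots<x_l$ and put
$$
 a(x) = \prod_{i=1}^l (x-x_i), \qquad
 F(x,y,w) = y\,a(x) + \frac{1}{2}|w|^2,
$$
where $(x,y,w) \in \bR \times \bR \times \bR^{m-2}$. The critical points of
$F$ are the $l$ points $(x_i,0,0)$.

\begin{lemma} \label{lem:model}
There is a compactly supported smooth function $h$ on $\bR^m$ such that $F+h$
has exactly one critical point.
\end{lemma}

\begin{proof}
Choose a smooth function $\rho \colon \bR \to [0,1]$ which vanishes only at
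$0$, equals $1$ for $|y| \geq 1$, and satisfies $y\rho'(y) \geq 0$. Let $\chi$
be a cutoff function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
$$
 b(x,y) = \prod_{i=1}^l (x - \rho(y)x_i), \qquad
 A(x,y) = a(x) + \chi(x/R)\,(b(x,y)-a(x)).
$$
The difference $b-a$ is a polynomial in $x$ of degree less than $l$ with
bounded coefficients. For large $R$, neither $A$ nor $\partial_xA$ vanishes on
$|x| \geq R$, so $yA$ has no critical point there.

For $|x|<R$ we have $A=b$. On $y=0$, the only zero of
$\partial_y(yb) = x^l$ is the origin, which is a critical point. For
$y \neq 0$ we have $b = \rho^l a(x/\rho)$. If $\partial_x(yb)=0$, then
$a'(x/\rho)=0$. As the roots of $a$ are simple, it follows that
$$
 \partial_y(yb) = (\rho^l + l y \rho' \rho^{l-1})\, a(x/\rho) \neq 0.
$$
So the origin is the only critical point of $yA$.

The function $h_0 = y(A-a)$ has compact support in $\bR^2$. Put
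$h = h_0\,\chi(|w|/R')$ with $R'^2 > \max|h_0| \max|\chi'|$. Then
$\partial_w(F+h)$ vanishes only on $w=0$, where $F+h = yA$.
\end{proof}

Let $(\xi,\eta,\zeta)$ be the momenta conjugate to $(x,y,w)$, so that
$T^*\bR^m$ has the symplectic form
$d\xi \wedge dx + d\eta \wedge dy + d\zeta \wedge dw$. Choose a closed cube
$B \subset \bR^m$, centered at the origin, whose interior contains the support
of $h$ and the critical points of $F$. Choose $C$ such that
$|d(F+\tau h)|<C$ on $B$ for $0 \leq \tau \leq 1$, and put
$$
 \mathcal{B} = B \times [-C,C]^m, \qquad
 \Sigma = \mathcal{B} \cap \{ y = \xi = 0, \ w = \zeta = 0 \}.
$$
Then $\Sigma$ is an isotropic rectangle with coordinates $(x,\eta)$. It meets
the zero section and the graph of $dF$ in the curves
$$
 \Gamma_0 = \{\eta = 0\}, \qquad \Gamma_1 = \{\eta = a(x)\}.
$$
These cross at the points $(x_i,0)$ and enclose $l-1$ regions, which we call
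the \emph{lobes}. We write $\Gamma = \Gamma_0 \cup \Gamma_1$. Maps on $\Sigma$
are always understood to be defined, with the same properties, on a slightly
larger rectangle. Fix a compatible almost complex structure $J$ on $M$.

\begin{lemma} \label{lem:nbhd}
Let $f \colon \Sigma \to M$ be an embedding such that $\partial_x f$ and
$\partial_\eta f$ are linearly independent over $\bC$ everywhere, and let
$f^*\omega = d\beta$. Then $f$ extends to a symplectic embedding of a
neighborhood of $\Sigma$ in
$$
 (T^*\Sigma \times \bC^{m-2}, \ 
 \omega_{\mathrm{can}} + d\beta + \omega_{\mathrm{std}}).
$$
If $\beta=0$, the extension can be chosen to induce any given symplectic
trivialization of the normal bundle $T\Sigma^\omega/T\Sigma$.
\end{lemma}

\begin{proof}
Let $e_1 = \partial_x f$, and let $e_2$ be the component of $\partial_\eta f$
which is Hermitian orthogonal to $e_1$. The plane spanned by $Je_1$ and $Je_2$
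is isotropic, and $\omega$ pairs it perfectly with $T\Sigma$. Together with
$T\Sigma$ it spans a symplectic subbundle of rank four. The symplectic
complement of this subbundle is trivial since $\Sigma$ is contractible, and it
is identified with $T\Sigma^\omega/T\Sigma$ if $\beta=0$. This gives a
symplectic isomorphism from the tangent bundle of the model along $\Sigma$ to
$f^*TM$ which extends $df$. Now apply the Moser--Weinstein neighborhood
theorem \cite[Chapter 3]{MS}.
\end{proof}

The next lemma is an instance of Gromov's $h$-principle for subcritical
isotropic embeddings, see \cite{EM}. A direct proof by corrugation is short in
our situation.

\begin{lemma} \label{lem:isotropic}
There is an isotropic embedding $f \colon \Sigma \to M$ with the following
properties:
\begin{enumerate}
\item $f(x_i,0) = p_i$ for $i = 1,\ldots,l$.
\item $f^{-1}(L_j) = \Gamma_j$ and $df^{-1}(TL_j) = T\Gamma_j$ for $j=0,1$.
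\item The restriction of $f$ to each lobe is a bigon of index zero.
\end{enumerate}
The embeddings for several disjoint sets of equivalent points can be taken to
have disjoint images.
\end{lemma}

\begin{proof}
Choose bigons $u_i$ from $p_i$ to $p_{i+1}$ of area and index zero. Near
$p_i$, take Darboux coordinates in which $L_0 = \bR^m$ and
$L_1 = \ii\,\bR^m$, and define $f$ near $(x_i,0)$ by
$$
 f(x,\eta) = (a(x)-\eta, \ \ii\,\eta, \ 0, \ldots, 0).
$$
Extend $f|_{\Gamma_j}$ to an embedded arc in $L_j$ whose piece between $p_i$
and $p_{i+1}$ is homotopic to the corresponding side of $u_i$. By general
position the arcs avoid all the other points of $L_0 \cap L_1$.

We thicken the arc $\gamma(x) = f(x,0)$ in a Weinstein neighborhood of $L_0$
which agrees with the above coordinates near each $p_i$. Let $\mathbf{n}$ be a
nowhere vanishing conormal field along $\gamma$, and let $x'(x,\eta)$ be a
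function with $x'(x,0)=x$. Then
$(x,\eta) \mapsto \eta\,\mathbf{n}(x') \in T^*_{\gamma(x')}L_0$ is an immersion
near $\Gamma_0$. It is isotropic, since it takes values in the conormal bundle
of $\gamma$. The germs of $f$ at the crossings are of this form. Both $x'$ and
$\mathbf{n}$ extend along $\Gamma_0$, the latter because the conormal spaces
have dimension at least two. We treat $\Gamma_1$ in the same way, with
$\eta - a(x)$ as the transverse coordinate. This defines an isotropic
embedding of a neighborhood of $\Gamma$ which satisfies (1) and (2).

Extend $f$ over the $i$-th lobe in the homotopy class of $u_i$, and then over
$\Sigma$, which retracts onto the union of $\Gamma$ and the lobes. After a
generic perturbation away from $\Gamma$, the map $f$ is an embedding,
$f(\Sigma \setminus \Gamma)$ misses $L_0 \cup L_1$, and $\partial_x f$,
$\partial_\eta f$ are independent over $\bC$. Here we use the inequalities
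$2+2<2m$, $2+m<2m$ and $2<2m-2$, and the fact that an isotropic plane is
totally real. The rectangles for different sets can be made disjoint for the
same reason.

A primitive of $f^*\omega$ is closed near $\Gamma$. Its periods there vanish,
since the lobes have area zero. So we can write $f^*\omega = d\beta$, where
$\beta = b_1\,dx + b_2\,d\eta$ vanishes near $\Gamma$. Let $\chi_0$ be a
function equal to $0$ near $\Gamma$ and to $1$ near the support of $\beta$. As
$m-2 \geq 2$, we can use two of the coordinates $X_j + \ii\,Y_j$ on the factor
$\bC^{m-2}$ in Lemma \ref{lem:nbhd}. For $\nu>0$, consider the section over
$\Sigma$ whose components are the one-form
$$
 \alpha = -\frac{1}{2\nu}
 \bigl( \sin(2\nu x)\,db_1 + \sin(2\nu\eta)\,db_2 \bigr)
$$
and the functions
\begin{align*}
 X_1 &= -2\nu^{-1/2} b_1 \cos(\nu x), &
 Y_1 &= \nu^{-1/2}\chi_0 \sin(\nu x), \\
 X_2 &= -2\nu^{-1/2} b_2 \cos(\nu\eta), &
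 Y_2 &= \nu^{-1/2}\chi_0 \sin(\nu\eta),
\end{align*}
the remaining coordinates being zero. We compute
$$
 \alpha + \beta + X_1\,dY_1 + X_2\,dY_2
 = -\frac{1}{2\nu}\, d\bigl( b_1 \sin(2\nu x) + b_2 \sin(2\nu\eta) \bigr).
$$
The differential of the left hand side is the pull-back of the symplectic
form, so the section is isotropic. It vanishes outside the support of
$\chi_0$, whose image under $f$ is at a positive distance from $L_0 \cup L_1$,
and it tends to zero uniformly as $\nu \to \infty$. For large $\nu$ it is the
required embedding.
\end{proof}

\begin{lemma} \label{lem:chart}
The embedding in Lemma \ref{lem:isotropic} extends to a symplectic embedding
of a neighborhood of $\Sigma$ in $T^*\bR^m$ in which $L_j$ is, near
$\Gamma_j$, the graph of the differential of a function $G_j(x,y,w)$ with
\begin{equation} \label{eq:taylor}
 G_0 = O(y^2 + |y||w| + |w|^3), \qquad
 G_1 = F + O(y^2 + |y||w| + |w|^3).
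\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:nbhd} with $\beta=0$ gives an extension in which $(\xi,-y)$ are
the fiber coordinates of $T^*\Sigma$ and $(w,\zeta)$ are coordinates on the
normal bundle $\mathcal{N} = T\Sigma^\omega/T\Sigma$. By Lemma
\ref{lem:isotropic} (2), the bundle $TL_j \cap T\Sigma^\omega$ over $\Gamma_j$
has rank $m-1$, and its image $\Lambda_j$ in $\mathcal{N}$ is a Lagrangian
subbundle. At a crossing we have $T\Sigma = T\Gamma_0 \oplus T\Gamma_1$ and
$TM = TL_0 \oplus TL_1$, so $T\Sigma^\omega$ is the sum of its intersections
with $TL_0$ and $TL_1$. Hence $\Lambda_0$ and $\Lambda_1$ are transverse
there.

At a point of $\Gamma_j$, the space $TL_j$ has a basis consisting of
\begin{itemize}
\item a tangent vector to $\Gamma_j$,
\item $m-2$ vectors without $(y,\xi)$-components, which project to a basis of
 $\Lambda_j$,
\item one vector with a nonzero $(y,\xi)$-component.
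\end{itemize}
This last component is $\omega$-orthogonal to $\Gamma_j$. So we may take it to
be $\partial_y$ for $j=0$ and $\partial_y + a'(x)\partial_\xi$ for $j=1$.
Consider the conformally symplectic maps
\begin{equation} \label{eq:scaling}
 S_\epsilon(x,y,w;\xi,\eta,\zeta)
 = (x, \epsilon^{-2}y, \epsilon^{-1}w; \
    \epsilon^{-2}\xi, \eta, \epsilon^{-1}\zeta),
\end{equation}
which fix $\Sigma$ pointwise. The above basis shows that $S_\epsilon(TL_j)$
converges to $P_j \oplus \Lambda_j$ as $\epsilon \to 0$, where $P_0$ and $P_1$
are the tangent planes to the zero section and to the graph of $d(y\,a(x))$ in
$T^*\bR^2$. The two limits are transverse at the crossings. The index of a
lobe is therefore the sum of its indices for $(P_0,P_1)$ and for
$(\Lambda_0,\Lambda_1)$. The first of these is, up to sign, the difference of
the Morse indices of two critical points of $y\,a(x)$. It is zero because all
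these points are saddles. By Lemma \ref{lem:isotropic} (3), the second is zero
as well.

The Lagrangian complements of a given Lagrangian subspace form a contractible
space. So we can extend $\Lambda_0$ and $\Lambda_1$ to a pair of transverse
Lagrangian subbundles of $\mathcal{N}$ near $\Gamma$, and the space of
transverse pairs is homotopy equivalent to the Lagrangian Grassmannian. The
short paths over $\Gamma_1$ give a homotopy between the loop $\Lambda_0$
around a lobe and the loop defining its index for $(\Lambda_0,\Lambda_1)$.
Since this index vanishes, the pair extends over the lobes, and then over
$\Sigma$. As $\Sigma$ is contractible, $\mathcal{N}$ has a symplectic
trivialization in which
$$
 \Lambda_0 = \{\zeta=0\}, \qquad \Lambda_1 = \{\zeta = w\}.
$$

Apply Lemma \ref{lem:nbhd} again with this trivialization. The basis described
above now projects to a basis of the $(x,y,w)$-space. So $L_j$ is the graph of
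some $dG_j$ near $\Gamma_j$. Along $y=0$, $w=0$, the equations of $\Gamma_j$
give
$$
 \partial_x G_j = 0, \qquad \partial_w G_j = 0, \qquad
 \partial_y G_0 = 0, \qquad \partial_y G_1 = a(x),
$$
and those of $\Lambda_j$ show that $\partial_w^2 G_0 = 0$ and that
$\partial_w^2 G_1$ is the identity matrix. After adding constants, we obtain
(\ref{eq:taylor}) from Taylor's formula.
\end{proof}

\begin{theorem} \label{th:merge}
Let $L_0$ and $L_1$ be transverse closed Lagrangian submanifolds of a
symplectic manifold of dimension at least eight. If $L_0 \cap L_1$ is divided
into $r$ nonempty sets of mutually equivalent points, then there is a
compactly supported Hamiltonian diffeomorphism $\psi$ such that
$L_0 \cap \psi(L_1)$ consists of exactly $r$ points.
\end{theorem}

\begin{proof}
For each set with more than one element, take the chart of Lemma
\ref{lem:chart}. The boxes $S_\epsilon^{-1}(\mathcal{B})$ shrink to $\Sigma$ as
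$\epsilon \to 0$. For small $\epsilon$ they lie in the charts, and those for
different sets have disjoint images. So it suffices to treat one box.

We identify the box with $\mathcal{B}$ by $S_\epsilon$, which multiplies the
symplectic form by a constant. By Lemma \ref{lem:isotropic} (2) and
compactness, for small $\epsilon$ the box meets $L_j$ only in the piece
described in Lemma \ref{lem:chart}. Thus $L_j \cap \mathcal{B}$ is the graph
over $B$ of the differential of
$$
 G_j^\epsilon(x,y,w) = \epsilon^{-2} G_j(x, \epsilon^2 y, \epsilon w).
$$
By (\ref{eq:taylor}), we have $G_0^\epsilon \to 0$ and $G_1^\epsilon \to F$ in
$C^\infty(B)$. Put $F^\epsilon = G_1^\epsilon - G_0^\epsilon$. Let $\chi_1$ be
a function supported in the interior of $B$ and equal to $1$ on an open set
$W$ containing the support of $h$ and the critical points of $F$. Define
$$
 h^\epsilon = \chi_1 \cdot (F + h - F^\epsilon),
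$$
so that $h^\epsilon \to h$ in $C^\infty(B)$. On $W$, the function
$F^\epsilon + h^\epsilon$ equals $F+h$, and it has exactly one critical point
there by Lemma \ref{lem:model}. On the compact set $B \setminus W$ it
converges in $C^1$ to $F$, so it has no critical point there for small
$\epsilon$.

By the choice of $C$, the graphs of $d(G_1^\epsilon + \tau h^\epsilon)$ for
$0 \leq \tau \leq 1$ stay in $B \times (-C,C)^m$. Pull $h^\epsilon$ back to
$\mathcal{B}$ and cut it off in the momentum directions outside these graphs.
A constant multiple of the result generates a Hamiltonian flow, supported in
the interior of the box, which moves $L_1$ through this family. At time one,
the intersection points with $L_0$ in the box are the critical points of
$F^\epsilon + h^\epsilon$. So $p_1,\ldots,p_l$ have been replaced by one point,
and nothing has changed outside the box.
\end{proof}

We now apply this to the Grassmannian $L$ and its rotation $gL$. If $k=1$ or
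$k=n-1$, they already meet in $n$ points. Otherwise $m = dk(n-k) \geq 4$, and
Lemma \ref{lem:rotation} and Theorem \ref{th:merge} give a Hamiltonian
diffeomorphism $\psi g$ such that $L \cap \psi g(L)$ has exactly $n$ points.
Together with the lower bounds of Section \ref{sec:lower}, this establishes
Theorem \ref{th:main}.

Finally, we compare $n$ with the cup-length. The rings
$H^*(\Gr_\bR(k,n);\bF_2)$ and $H^*(\Gr_\bH(k,n);\bF_2)$ differ only by a
rescaling of degrees, so we consider the first. Assume that
$2 \leq k \leq n/2$ and $n \geq 5$. Stong \cite{Stong} proved that
$w_1^{2^s-2} \neq 0$, where $2^s$ is the least power of two with $2^s \geq n$.
In particular $w_1^{n-2} \neq 0$. By Poincar\'e duality, this class has a
nonzero product with some monomial in $w_1,\ldots,w_k$ of degree
$(k-1)(n-k-1)+1$. This degree exceeds $k$ because $n-k \geq 3$, so the
monomial has at least two factors. Hence $\cl(L) \geq n \geq \Int(L)$, and
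Corollary \ref{cor:main} follows.

\end{document}
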